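# Faces of the exterior algebra and the shape of Kronecker sequences

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $d\ge 3$ be odd and let $\lambda=(\lambda^{(1)},\dots,\lambda^{(d)})$ be a tuple of partitions of an integer $m$. The Kronecker coefficient $g(\lambda)$ is the dimension of the space of $S_m$-invariants in the tensor product of the corresponding irreducible complex modules. Suppose that no part of $\lambda$ exceeds $k$, and let $\rho_k\lambda$ be obtained by adding a row of length $k$ to each of the $d$ partitions. We call $\{g(\rho_k^n\lambda)\}_n$ a *Kronecker sequence of type* $(d,k)$. Its terms are the graded multiplicities of a single $SL_k^{\,d}$-module in the exterior algebra of $V=(\mathbb C^k)^{\otimes d}$.

Amanov and Yeliussizov conjectured that every Kronecker sequence with $k$ even is unimodal [2, Conjecture 1.2]. This extends their earlier conjecture for rectangular shapes [1]. They also conjectured that multiplication by the Cayley form, the invariant element of $\wedge^kV$, has Lefschetz properties which imply unimodality. They proved these statements for $k=2$, where $V$ is symplectic, and checked unimodality by computer for $d=3$, $k=4$, $m\le 8$. The only non-unimodal sequence they report has the odd width $k=3$ [2, Remark 1.4].

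We show that both the unimodality conjecture and the Lefschetz conjecture are false. For instance, the ordinary Kronecker coefficient
$$g\big((6^{9+n},3^9),\ (6^{9+n},3^9),\ (6^{n},3^{27})\big)$$
equals $1$ for $n=0$, vanishes for $n=2$, and equals $1$ for $n=3$. The following three results describe how far the failure goes.

1. If $k\ge4$ is even and $(d,k)\ne(3,4)$, then some Kronecker sequence of type $(d,k)$ has a zero between two positive terms (Theorem 2.5).
2. Fix any $k\ge3$. Then *every* non-zero finite sequence of non-negative integers is a Kronecker sequence of type $(d,k)$ for all large odd $d$ (Theorem 3.1).
3. Fix any odd $d\ge3$, for example $d=3$. Then every finite pattern of zeros, rises and falls occurs for all large even $k$ (Theorem 5.1).

Thus $k=2$ is the only even width for which the conjecture holds for all $d$. By the third result, the conjecture cannot be repaired by discarding the zero terms. Nor can it be repaired by restricting to the symmetric sequences considered in [2], see Corollary 5.2.

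Our method is to place an entire sequence on one face of the weight polytope of $\wedge^\bullet V$. There the multiplicities reduce to those of a Levi subgroup. For Levi subgroups with two blocks in each factor, this shows that a termwise product of Kronecker sequences is again a Kronecker sequence. When the Levi subgroup is a torus, the terms count solutions of a linear system in $0/1$ variables, and we have much freedom in choosing the system.

Reduction to a Levi subgroup on a face is a familiar principle, see e.g. [3]. The highest weights attached to vertices are the extreme weights of Panyushev [9, §3]. In tensor space they come from the pyramids of Manivel and Vallejo [8, 11]. Ikenmeyer, Mulmuley and Walter [7] used the faces defined by the function $x+y+z$ to prove that Kronecker positivity is NP-hard. Here we need faces that contain the direction of $\rho_k$.

Two cases are not decided below. One is the type $(3,4)$, which is a finite question. The other is the rectangular conjecture of [1], whose weights do not lie on the faces we use.

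**Main notation.** $X_1,\dots,X_d$ are disjoint sets of $k$ elements. The elements $c=(c_1,\dots,c_d)$ of $X=X_1\times\dots\times X_d$ are called *cells*. They index the standard basis of $V=\bigotimes_\ell\mathbb C^{X_\ell}$, which is a module over $G=\prod_\ell GL(\mathbb C^{X_\ell})$.

A *weight* is an integer function on $X_1\sqcup\dots\sqcup X_d$. We write $\varepsilon_x$ for the indicator function of $x$, and $\mathbf 1$ for the constant function $1$. The *roots* are the differences $\varepsilon_x-\varepsilon_y$ with $x\ne y$ in the same $X_\ell$.

For a cell $c$ and a set of cells $S$, put $\varepsilon(c)=\sum_\ell\varepsilon_{c_\ell}$ and $\varepsilon(S)=\sum_{c\in S}\varepsilon(c)$.

A numbering of each $X_\ell$ determines the positive roots. Then $M(\mu)$ denotes the dimension of the space of highest vectors of weight $\mu$ in $\wedge^\bullet V$.

## 1. Faces and products

Write $\lambda'$ for the tuple of conjugate partitions. Since $d$ is odd, Schur–Weyl duality gives
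$$M(\lambda')=g(\lambda),\tag{1.1}$$
see [7] or [2, §2.2]. Moreover, $(\rho_k\lambda)'=\lambda'+\mathbf 1$. We may therefore work with the following definition.

**Definition.** A *Kronecker sequence of type* $(d,k)$ is a sequence $g_n=M(\mu+n\mathbf 1)$, $n\in\mathbb Z$, which is not identically zero, where $\mu$ is a non-negative weight.

As some term is non-zero, $\mu$ is automatically a tuple of partitions of one integer. Hence $g_n=g(\rho_k^n\lambda)$ with $\lambda=\mu'$, and $g_n=0$ whenever $\rho_k^n\lambda$ is not defined.

Let $\mu^{\rm rev}$ be obtained by reversing the entries of $\mu$ on each $X_\ell$. The duality between $\wedge^mV$ and $\wedge^{k^d-m}V$ yields
$$M(k^{d-1}\mathbf 1-\mu^{\rm rev})=M(\mu).\tag{1.2}$$
The conjecture in [2] is stated under the assumption $m\le k^d/2$. We may ignore it: any non-zero term or its dual satisfies the assumption, and duality only reverses the sequence.

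Let $h$ be a real linear function on weights. Number each $X_\ell$ so that $h(\varepsilon_x)$ weakly decreases. Let $X^+$ and $X^0$ be the sets of cells where $h(\varepsilon(c))$ is positive and zero, respectively. They span subspaces $V^+$ and $V^0$ of $V$. Both are stable under the Levi subgroup $L\subset G$ whose roots are those annihilated by $h$. Put $\nu=\varepsilon(X^+)$. This is the character of $L$ on the top exterior power of $V^+$.

**1.3 Proposition.** *If $h(\beta)=0$, then $M(\nu+\beta)$ is the dimension of the space of $L$-highest vectors of weight $\beta$ in $\wedge^\bullet V^0$.*

*Proof.* For any $S\subset X$ we have $h(\varepsilon(S))\le h(\nu)$, with equality exactly when $X^+\subset S\subset X^+\cup X^0$. Let $v_+$ span the top exterior power of $V^+$. It follows that $v\mapsto v_+\wedge v$ maps the $\beta$-weight space of $\wedge^\bullet V^0$ isomorphically onto the $(\nu+\beta)$-weight space of $\wedge^\bullet V$.

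Let $\alpha$ be a positive root, so that $h(\alpha)\ge0$, and let $e_\alpha$ be its root vector. If $h(\alpha)>0$, then $\nu+\beta+\alpha$ is not a weight of $\wedge^\bullet V$, and $e_\alpha$ kills $v_+\wedge v$. If $h(\alpha)=0$, then $e_\alpha v_+=0$, whence $e_\alpha(v_+\wedge v)=v_+\wedge e_\alpha v$. Thus $v_+\wedge v$ is $G$-highest if and only if $v$ is $L$-highest. $\square$

**1.4 Theorem.** *The termwise product of Kronecker sequences of types $(d,k_1)$ and $(d,k_2)$ is either zero or a Kronecker sequence of type $(d,k_1+k_2)$.*

*Proof.* For $i=1,2$, let the $i$-th sequence be given by sets $X_{\ell,i}$, a $G_i$-module $V_i$ and a weight $\mu_i$. Put $X_\ell=X_{\ell,1}\sqcup X_{\ell,2}$ and $(t_1,\dots,t_d)=(1,\dots,1,1-d)$. Define
$$h(\varepsilon_x)=t_\ell\quad(x\in X_{\ell,1}),\qquad h(\varepsilon_x)=0\quad(x\in X_{\ell,2}).$$
Then $L=G_1\times G_2$. For a cell $c$, let $I(c)=\{\ell\mid c_\ell\in X_{\ell,1}\}$. The number $h(\varepsilon(c))=\sum_{\ell\in I(c)}t_\ell$ vanishes exactly when $I(c)$ is empty or is all of $\{1,\dots,d\}$. Hence $V^0=V_1\oplus V_2$ and
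$$\wedge^\bullet V^0\simeq\wedge^\bullet V_1\otimes\wedge^\bullet V_2 .$$

The sum of the entries of $\mu_1+n\mathbf 1$ over $X_{\ell,1}$ does not depend on $\ell$, and $\sum t_\ell=0$. So $h$ vanishes on $\beta=(\mu_1,\mu_2)+n\mathbf 1$ for all $n$. By Proposition 1.3, the sequence of the weight $\nu+(\mu_1,\mu_2)$ is the required product. $\square$

**1.5 Examples.** Let $g_d(n,k)=M(n\mathbf 1)$ be the rectangular sequence. By Schur–Weyl duality, $g_d(n,k)$ is also the dimension of the space of $SL_n^{\,d}$-invariant polynomials of degree $nk$ on $(\mathbb C^n)^{\otimes d}$.

1\. If $k=2$, then $V$ carries a non-degenerate $SL_2^{\,d}$-invariant bivector. Its powers show that $g_d(n,2)>0$ for $0\le n\le 2^{d-1}$.

2\. The invariants of $2\times2\times2$ tensors are generated by Cayley's hyperdeterminant, of degree $4$. Those of $3\times3\times3$ tensors are freely generated by polynomials of degrees $6$, $9$ and $12$, see [12]. Therefore
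$$g_3(0,3)=1,\qquad g_3(2,3)=0,\qquad g_3(3,3)=1 .$$
This is the exceptional sequence of odd width noticed in [2].

3\. Apply Theorem 1.4 to two copies of the preceding sequence. The set $X^+$ consists of the three blocks of $27$ cells with $I(c)=\{1\}$, $\{2\}$ and $\{1,2\}$. Hence
$$\nu=\big((18^3,9^3),\,(18^3,9^3),\,(27^3,0^3)\big).$$
Conjugating, we obtain the example of the introduction:
$$g\big((6^{9+n},3^9),(6^{9+n},3^9),(6^{n},3^{27})\big)=g_3(n,3)^2 .$$

## 2. Admissible sets of cells

We now turn to the faces for which $L$ is the diagonal torus. For $Z\subset X$, let $E(Z)$ be the real span of $\mathbf 1$ and the weights $\varepsilon(z)$, $z\in Z$.

**Definition.** The set $Z$ is *closed* if $\varepsilon(c)\in E(Z)$ implies $c\in Z$. It is *admissible* if it is closed and $E(Z)$ contains no root.

This definition and the two lemmas below make sense for even $d$ as well. Admissible sets are, in particular, tight in the sense of Strassen [10].

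**2.1 Proposition.** *Let $d$ be odd, $Z$ admissible, and $b$ a non-negative weight. Then*
$$g_n=\#\{S\subset Z\mid \varepsilon(S)=b+n\mathbf 1\}$$
*is a Kronecker sequence of type $(d,k)$, unless it is identically zero.*

*Proof.* Choose $h$ vanishing on $E(Z)$, but on no root and on no $\varepsilon(c)$ with $c\notin Z$. This is possible because these finitely many vectors lie outside $E(Z)$. Then $X^0=Z$ and $L$ is the diagonal torus.

Since some $b+n\mathbf 1$ lies in $E(Z)$, all of them do. Proposition 1.3 shows that $M(\nu+b+n\mathbf 1)$ is the dimension of the $(b+n\mathbf 1)$-weight space of $\wedge^\bullet V^0$. This dimension is $g_n$. $\square$

To *repeat the $\ell$-th coordinate* is to replace $Z$ with $\widetilde Z=\{(z,z_\ell)\mid z\in Z\}$, the new coordinate lying in a copy of $X_\ell$. If the entries of $b$ on $X_\ell$ are also repeated, the numbers $g_n$ do not change.

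**2.2 Lemma.** *Repeating a coordinate preserves closedness and admissibility. A closed set becomes admissible once all its coordinates have been repeated.*

*Proof.* We have $E(\widetilde Z)=\{(e,e|_{X_\ell})\mid e\in E(Z)\}$. Hence $\widetilde Z$ is closed if $Z$ is. The space $E(\widetilde Z)$ contains no root supported on $X_\ell$ or on its copy. It contains any other root only if $E(Z)$ does. $\square$

A *matching condition* is an equation $p(c_\ell)=q(c_{\ell'})$ with $\ell\ne\ell'$. Here $p:X_\ell\to Y$ and $q:X_{\ell'}\to Y$ are maps such that $\#p^{-1}(y)=\#q^{-1}(y)$ for all $y\in Y$.

**2.3 Lemma.** *Let $Z$ be the set of solutions of a system of matching conditions. Suppose that, for each $\ell$, the maps on $X_\ell$ occurring in the system separate the points of $X_\ell$. Then $Z$ is admissible.*

*Proof.* For each condition and each $y\in Y$, the linear function
$$e\longmapsto\sum_{p(x)=y}e(x)-\sum_{q(x)=y}e(x)$$
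vanishes on $E(Z)$. If a cell $c$ violates the condition, then the function with $y=p(c_\ell)$ takes the value $1$ at $\varepsilon(c)$. If $p(x)\ne p(x')$, then the function with $y=p(x)$ does not vanish at $\varepsilon_x-\varepsilon_{x'}$. The same applies to $q$. $\square$

**2.4 Example.** Let $X_1,\dots,X_4$ be copies of $\mathbb F_2^{\,2}$, and put
$$Z=\big\{\big((x,y),\,(x,z),\,(x,y+z),\,(y,z)\big)\ \big|\ x,y,z\in\mathbb F_2\big\}.$$
This set is defined by the following conditions. The first entries of $c_1,c_2,c_3$ agree, and their second entries are the three non-zero linear forms in $c_4$. By Lemma 2.3, $Z$ is admissible.

Take $b=0$. Since $\varepsilon(Z)=2\cdot\mathbf 1$, we have $g_0=g_2=1$. A subset of weight $\mathbf 1$ would consist of four cells, no two sharing a coordinate. Two of these cells would have the same $x$. But any two such cells share one of the first three coordinates, because every vector of $\mathbb F_2^{\,2}$ is killed by one of the forms $y$, $z$, $y+z$. Hence $g_1=0$.

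Repeating coordinates, we see that $1,0,1$ is a Kronecker sequence of type $(d,4)$ for every odd $d\ge5$.

**2.5 Theorem.** *Let $d\ge3$ be odd, $k\ge4$ even, and $(d,k)\ne(3,4)$. Then some Kronecker sequence of type $(d,k)$ has a zero between two positive terms. In particular, it is not unimodal.*

*Proof.* Let $d=3$, so that $k\ge6$. By Theorem 1.4,
$$g_3(n,3)^2\,g_3(n,2)^{(k-6)/2}$$
is a Kronecker sequence of type $(3,k)$. By Examples 1.5, it is positive for $n=0,3$ and vanishes for $n=2$.

Let $d\ge5$. Multiply the sequence of Example 2.4 by $g_d(n,2)^{(k-4)/2}$. The product has type $(d,k)$. It is positive for $n=0,2$ and vanishes for $n=1$. $\square$

The Lefschetz property $\mathrm{LP}_{\lambda,k}$ of [2] concerns multiplication by the Cayley form between consecutive spaces of highest vectors. It asserts that these maps are injective up to some point and surjective afterwards, which forces unimodality.

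The hard Lefschetz property $\mathrm{HLP}_{\lambda,k}$ is stronger. It is formulated for the *$k$-complementary* tuples $\lambda$. These are the tuples for which $\mu=\lambda'$ satisfies $\mu^{(\ell)}_i+\mu^{(\ell)}_{k+1-i}=2m/k$ for all $\ell$ and $i$. The tuple of Example 1.5(3) is of this kind.

**2.6 Corollary.** *For each type in Theorem 2.5, the property $\mathrm{LP}_{\lambda,k}$ fails for some $\lambda$. The property $\mathrm{HLP}_{\lambda,6}$ fails for $\lambda=\big((6^9,3^9),(6^9,3^9),(3^{27})\big)$.* $\square$

## 3. Kronecker sequences of fixed width

From now on, $(a_n)_{n\in\mathbb Z}$ is a non-zero sequence of non-negative integers, with $a_n=0$ for $n<0$ and for all large $n$.

**3.1 Theorem.** *Let $k\ge3$. Then $(a_n)$ is a Kronecker sequence of type $(d,k)$ for every sufficiently large odd $d$.*

*Proof.* 1. Choose a finite family of integers $(n_j)_{j\in J}$ in which each $n$ occurs exactly $a_n$ times. Let $Z$ be the disjoint union of *blocks* $Z_j$, $j\in J$, with $\#Z_j=k(n_j+2)$.

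Call a map $\pi:Z\to\{1,\dots,k\}$ *uniform* if it takes each value exactly $n_j+2$ times on $Z_j$, for every $j$. Any partial map using each value at most twice extends to a uniform map. Put $\gamma=(2,-1,-1,0,\dots,0)\in\mathbb Z^k$. Fix one further map $\pi_0$ which takes the value $i$ exactly $n_j+2+\gamma_i$ times on $Z_j$, for every $j$.

We use $\pi_0$ and all the uniform maps as coordinates. They separate points, so $Z$ becomes a set of cells. Regard $\gamma$ as a weight supported on the factor corresponding to $\pi_0$. Then
$$\varepsilon(Z_j)=(n_j+2)\mathbf 1+\gamma .\tag{3.2}$$

Let $e_1,\dots,e_k$ be the standard basis of $\mathbb R^k$. For $u:Z\to\mathbb R$, put $\pi_*u=\sum_{y}u(y)e_{\pi(y)}$. Suppose that $\pi$ is uniform and that $y\neq y'$ lie in one block. Let $\pi'$ be obtained from $\pi$ by exchanging the values at $y$ and $y'$. Then $\pi'$ is uniform and
$$\pi_*u-\pi'_*u=\big(u(y)-u(y')\big)\big(e_{\pi(y)}-e_{\pi(y')}\big).\tag{3.3}$$

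2\. We show that $Z$ is closed. Suppose that a cell $c$ satisfies $\varepsilon(c)=\tau\mathbf 1+\sum_y u(y)\varepsilon(y)$. This means that
$$e_{c_\pi}=\tau(1,\dots,1)+\pi_*u$$
for every coordinate $\pi$. If $u$ were constant on each block, the right-hand side would be a multiple of $(1,\dots,1)$ for uniform $\pi$. This is impossible, so $u(z)>u(z')$ for some $z,z'$ in one block.

Let $\pi$ be a uniform map separating $z$ and $z'$, and apply (3.3) to this pair. We find that $e_{c_\pi}-e_{c_{\pi'}}$ is a positive multiple of $e_{\pi(z)}-e_{\pi(z')}$. Hence $c_\pi=\pi(z)$. Let $v$ be obtained from $u$ by subtracting $1$ at $z$. Then $\pi_*v=-\tau(1,\dots,1)$ for every uniform $\pi$ separating $z$ and $z'$.

Now take any $y\ne y'$ in one block. If $y,y',z,z'$ are all distinct, choose a uniform $\pi$ with $\pi(y)=\pi(z)=1$ and $\pi(y')=\pi(z')=2$. Otherwise they form a set of at most three points. As $k\ge3$, we may then choose a uniform $\pi$ which is injective on this set.

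In either case, $\pi$ separates $y$ and $y'$. It also separates $z$ and $z'$, both before and after the values at $y$ and $y'$ are exchanged. Applying (3.3) to $v$, we get $v(y)=v(y')$. So $v$ is constant on each block, and (3.2) gives
$$\varepsilon(c)-\varepsilon(z)=\sigma\mathbf 1+\sigma'\gamma$$
for some real $\sigma,\sigma'$. Summing the entries over one factor, we obtain $\sigma=0$. On the factor of $\pi_0$, the left-hand side has at most two non-zero entries, whereas $\gamma$ has three. Hence $\sigma'=0$ and $c=z$.

3\. Put $b=2\cdot\mathbf 1+\gamma$, and suppose that $S\subset Z$ has weight $b+n\mathbf 1$. Let $u$ be the indicator function of $S$. Then $\pi_*u$ is the same for all uniform $\pi$, so (3.3) shows that $S$ is a union of blocks.

The weights $\mathbf 1$ and $\gamma$ are linearly independent. By (3.2), $S$ is therefore a single block $Z_j$, and $n_j=n$. Conversely, each such block has weight $b+n\mathbf 1$. The number of sets $S$ is thus exactly $a_n$.

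4\. Repeat all the coordinates. By Lemma 2.2, the resulting set is admissible. Further repetitions bring the number of coordinates to any larger odd value $d$. Proposition 2.1 completes the proof. $\square$

## 4. Triangles in tripartite graphs

The preceding proof needs many coordinates. To keep $d$ fixed, we use another source of admissible sets. Below, a *graph* is a finite simple graph with a given proper colouring of its vertices by $1,2,3$. All gluings respect the colours.

Let $b$ be an integer function on the edges of a graph $\Gamma$. A *$b$-cover* is a set of triangles of $\Gamma$ in which each edge $e$ lies in exactly $b(e)$ triangles. Write $C(\Gamma,b)$ for the number of $b$-covers. For a triangle $T$, let $1_T$ be the indicator function of its three edges.

Call $\Gamma$ *balanced* if every vertex has equally many neighbours of the two other colours.

**4.1 Proposition.** *Let $\Gamma$ be a balanced graph with $3k$ edges, and let $b\ge0$. Then $C(\Gamma,b+n)$ is a Kronecker sequence of type $(d,k)$ for every odd $d\ge3$, unless it is identically zero.*

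*Proof.* For $\ell=1,2,3$, let $X_\ell$ be the set of edges with no end of colour $\ell$. Since $\Gamma$ is balanced, each $X_\ell$ has $k$ elements. A cell $(c_1,c_2,c_3)$ is a triangle exactly when any two of its edges have the same end of their common colour.

These are three matching conditions, again because $\Gamma$ is balanced. An edge is determined by its ends, so the set of triangles is admissible by Lemma 2.3. Now apply Lemma 2.2 and Proposition 2.1. $\square$

**4.2 Examples.** 1\. Let $\Gamma$ be the graph of the barycentric subdivision of a triangulated closed connected surface, coloured by dimension. It is balanced, and each edge lies in two triangles. A $1$-cover amounts to an orientation of the surface. For $b=0$ we obtain the sequence $1,2,1$ if the surface is orientable, and $1,0,1$ if it is not.

2\. Let $\Gamma=K_{r,r,r}$ be the complete tripartite graph, and put $L_n(r)=C(K_{r,r,r},n)$. This is a Kronecker sequence of type $(3,r^2)$. Its term $L_1(r)$ is the number of Latin squares of order $r$. We shall need the bounds
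$$1\le L_n(r)\le 2^{r^3}\quad(0\le n\le r),\qquad L_1(r)\ge 1!\,2!\cdots r!\,.\tag{4.3}$$
To get an $n$-cover, take the triples in $(\mathbb Z/r)^3$ whose sum lies in a fixed set of $n$ residues. The upper bound counts all sets of triangles. The last inequality is a theorem of M. Hall [5].

The next lemma removes the assumption that the graph is balanced. It also confines the dependence on $n$ to one triangle, apart from an explicit factor.

**4.4 Lemma.** *Let $\Gamma$ be any graph, $T$ a triangle of $\Gamma$, and $b\ge0$. Let $s$ be the number of edges of $\Gamma$ increased by $6$, and let $r\ge2$. Then*
$$L_n(r)^s\;C(\Gamma,\,b-2n1_T)$$
*is a Kronecker sequence of type $(d,\,sr^2-2)$ for every odd $d\ge3$, unless it is identically zero.*

*Proof.* Glue three copies of $K_{r,r,r}$ to each edge of $T$, and one copy to every other edge of $\Gamma$. Each copy is attached along that edge alone, its other vertices being new. There are $s$ copies in all. Call the resulting graph $\widehat\Gamma$. Each of its triangles lies either in $\Gamma$ or in exactly one copy.

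The indicator function of the edge set of $\widehat\Gamma$ is the sum of those of the $s$ copies, minus $2\cdot1_T$. Being balanced is a linear condition on this function, and both $K_{r,r,r}$ and $T$ are balanced. Hence $\widehat\Gamma$ is balanced and has $3(sr^2-2)$ edges.

Extend $b$ by zero, and consider a $(b+n)$-cover of $\widehat\Gamma$. Take a copy attached along an edge $e$. Each of its edges other than $e$ is covered $n$ times, by triangles of this copy only. Counting over the $r^2$ edges with a pair of colours different from that of $e$, we see that the cover has $nr^2$ triangles in the copy. The other $r^2-1$ edges with the colours of $e$ account for $n(r^2-1)$ of them. So exactly $n$ triangles of the copy cover $e$.

Consequently, the cover restricts to an $n$-cover of each copy and to a $(b-2n1_T)$-cover of $\Gamma$. Conversely, any such covers combine into a $(b+n)$-cover of $\widehat\Gamma$. The lemma follows from Proposition 4.1. $\square$

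We also need a device with exactly two states. It is a variant of the triangulated torus used by Holyer [6] and, for tripartite graphs, by Colbourn [4].

**4.5 Lemma.** *Let $T_1,\dots,T_p$ be triangles of a graph $\Gamma$, not necessarily distinct, with $p\ge1$. One can enlarge $\Gamma$ by new vertices and at most $108p$ new edges so that:*

(i) *every old edge of a new triangle belongs to some $T_i$;*

(ii) *exactly two sets of new triangles cover each new edge exactly once. One of them covers no old edge. The other covers the old edges with multiplicities $\sum_i 1_{T_i}$.*

*Proof.* Consider the graph on $\mathbb Z/6p\times\mathbb Z/6$ in which adjacent vertices differ by $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,1)$. Colour $(x,y)$ by $x+y$ modulo $3$. This torus has $108p$ edges, and its triangles are
$$A(x,y)=\{(x,y),(x+1,y),(x+1,y+1)\},$$
$$B(x,y)=\{(x,y),(x,y+1),(x+1,y+1)\}.$$
Each edge lies in one $A$-triangle and one $B$-triangle. The three neighbours of $B(x,y)$ are $A(x,y)$, $A(x-1,y)$ and $A(x,y+1)$.

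Call $B(6i,0)$, $1\le i\le p$, the *holes*, and identify the $i$-th hole with $T_i$. All other vertices of the torus are new. Distinct holes are at distance at least $5$ in the torus. Hence every new edge has a new end, and no two new edges become identified.

We check that the gluing creates no unexpected triangles. A new triangle has a new vertex, and its new vertices are pairwise adjacent. Its new edges therefore meet at most one hole of the torus. That hole is a triangle and maps injectively to $\Gamma$, so the new triangle comes from a triangle of the torus. Thus the new triangles are precisely the triangles of the torus other than the holes. This proves (i).

Any two new triangles are joined by a chain in which consecutive triangles share a new edge. Indeed, the rows $y=1,\dots,5$ are connected strips, each adjacent to the next. Moreover, $A(x,0)$ is adjacent to $B(x,5)$, and each remaining $B(x,0)$ is adjacent to $A(x,0)$.

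A set covering each new edge once contains exactly one of the two triangles at that edge. It therefore consists either of all the $B$-triangles other than the holes, or of all the $A$-triangles. These are the two sets in (ii). $\square$

We call this enlargement a *switch* on the list $T_1,\dots,T_p$. Its two states are *off* and *on*, in the order given in (ii).

## 5. Kronecker sequences with a fixed number of partitions

**Definition.** A sequence $(g_n)$ *has the shape of* $(a_n)$ if the two sequences vanish at the same places, and $g_i<g_j$ whenever $a_i<a_j$.

**5.1 Theorem.** *Let $d\ge3$ be odd. For every sufficiently large even $k$, some Kronecker sequence of type $(d,k)$ has the shape of $(a_n)$.*

*Proof.* 1. Put $J=\{j\mid a_j\ne0\}$ and $N=\max J$. For $j\in J$, put $q_j=\max_n a_n-a_j$, and let $q=\sum_{j\in J}q_j$. Fix an even integer $r\ge\max(N,2)$. Let $R$ be a large integer, to be chosen below.

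Start with the disjoint union of two triangles $T,T'$ and $q$ copies of $K_{R,R,R}$. Distribute these copies among the elements of $J$, assigning $q_j$ of them to $j$. For each $j\in J$, attach a switch on the list consisting of:

- $T'$, taken twice;
- $T$, taken $2(N-j)$ times;
- the $R^2$ triangles of a fixed $1$-cover of each copy assigned to $j$.

Let $\Gamma$ be the resulting graph. By Lemma 4.5(i), a new edge of one switch lies only in triangles of that switch. Define $b$ to be $2N$ on the edges of $T$, $2$ on the edges of $T'$, and $1$ on all other edges.

2\. Consider a $(b-2n1_T)$-cover of $\Gamma$. Each switch is either on or off. The switches cover the edges of $T$ and $T'$ an even number of times, and the required multiplicities on these edges are even. Hence neither $T$ nor $T'$ itself belongs to the cover.

The edges of $T'$ now show that exactly one switch is on, say the $j$-th. The edges of $T$ give $2(N-j)=2N-2n$, so $j=n$. The copies of $K_{R,R,R}$ assigned to $n$ are already covered by this switch. Each of the other $q-q_n$ copies carries an arbitrary $1$-cover of its own. Conversely, all these choices give covers. Therefore
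$$C(\Gamma,b-2n1_T)=\begin{cases}L_1(R)^{\,q-q_n},& n\in J,\\ 0,& n\notin J.\end{cases}$$

3\. By Lemma 4.4, there is a Kronecker sequence of the even width $k=sr^2-2$ with
$$g_n=L_n(r)^s\,L_1(R)^{\,q-q_n}\quad(n\in J),\qquad g_n=0\quad(n\notin J).$$
By (4.3), its terms with $n\in J$ are positive. If $i,j\in J$ and $a_i<a_j$, then $q_i>q_j$, and hence
$$g_j/g_i\ \ge\ 2^{-r^3s}L_1(R).$$
Let $R$ grow while $r$ and $(a_n)$ stay fixed. Lemma 4.5 gives $s=O(R^2)$, whereas $R^{-2}\log L_1(R)\to\infty$ by (4.3). So $(g_n)$ has the shape of $(a_n)$ for large $R$.

4\. For each even $r\ge\max(N,2)$, we have thus found a sequence of the required shape whose width is congruent to $-2$ modulo $r$. Let $k_1$ be one such width. Repeat the construction with $r$ divisible by $k_1$, obtaining a width $k_2$.

Then $\gcd(k_1,k_2)=2$, so every large even $k$ is a non-negative integer combination of $k_1$ and $k_2$. A termwise product of sequences having the shape of $(a_n)$ has that shape again. Theorem 1.4 completes the proof. $\square$

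For example, the shape of $2,1,2,1,\dots,2$ gives sequences of ordinary Kronecker coefficients with no internal zeros and with any prescribed number of peaks. The same happens for the tuples to which the hard Lefschetz conjecture refers.

**5.2 Corollary.** *Let $d\ge3$ be odd. Suppose that $a_0\ne0$ and $a_n=a_{N-n}$ for all $n$. Then, for every sufficiently large $k$ divisible by $4$, there is a $k$-complementary $d$-tuple $\lambda$ whose Kronecker sequence has the shape of $(a_n)$.*

*Proof.* Put $k_1=k/2$. By Theorem 5.1, some sequence $g_n=M(\mu_1+n\mathbf 1)$ of type $(d,k_1)$ has the shape of $(a_n)$. Set
$$\mu_2=(k_1^{\,d-1}-N)\mathbf 1-\mu_1^{\rm rev}.$$
By (1.2), we have $M(\mu_2+n\mathbf 1)=g_{N-n}$. The weight $\mu_2$ is non-negative because $g_N\ne0$. The product $g_ng_{N-n}$ has the shape of $(a_n)$, and the proof of Theorem 1.4 realizes it by the weight $\mu=\nu+(\mu_1,\mu_2)$.

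The character $\nu$ is constant on each half of $X_\ell$. Hence the second half of $\mu^{(\ell)}$ is a constant minus the reverse of the first half. Thus $\mu^{(\ell)}_i+\mu^{(\ell)}_{k+1-i}$ does not depend on $i$, and so equals $2m/k$. This means that $\lambda=\mu'$ is $k$-complementary. $\square$
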